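\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\title{Finding $k$ in $k$-means without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Known algorithms that provably find the number $k$ of high-dimensional clusters of bounded covariance assume that the centers are far apart, by a factor which grows as the smallest cluster shrinks. We study the problem on arbitrary data, measuring a cluster by its \emph{spread}, the largest standard deviation in any direction. If the data can be split into $k$ clusters of spread $\rho$, we find in polynomial time at most $k$ clusters of spread $O(\rho\sqrt{\log k})$ that cover 99\% of the points. We need neither $k$, nor separation, nor a bound on the weights, only $n=\Omega(kd)$ points in $\R^d$. Both losses are necessary: it is NP-hard to beat the order $\sqrt{\log k}$, and to reach the factor $n^{1/20}$ if every point must be covered. We also show that every data set has a polynomial-size, efficiently computable family of \emph{containers}: each subset lies almost entirely in a container whose spread is larger by only a constant factor. The same method gives a constant-factor approximation for the tightest subset of any given size, and an approximation scheme for its weighted version. Finally, we list all clusters that cannot be enlarged without a constant-factor jump in spread. This finds $k$ exactly, under conditions whose constants do not depend on $k$, the weights or the dimension.

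\section{Introduction}

Most clustering algorithms must be told the number of clusters. Bhattacharyya, Kannan and Kumar \cite{BKK20} asked whether this number can be defined from the data and computed efficiently. They measured a set $S$ with mean $\mu(S)$ by
\[
\sigma(S)^2=\max_{|v|=1}\frac1{|S|}\sum_{x\in S}\big(v\cdot(x-\mu(S))\big)^2 .
\]
We call $\sigma(S)$ the \emph{spread} of $S$. Unlike the $k$-means cost, it is not inflated by noise in many irrelevant dimensions. Their algorithm finds $k$ if no cluster has a tight sub-cluster (NTSC) and the centers are about $w_0^{-11}$ spreads apart, where $w_0$ is the smallest cluster weight. For bounded-covariance mixtures, later work \cite{DKLP23} brought the separation down to $w_0^{-1/2}$, which is the best possible for a condition on pairs of centers. Two questions remain.
\begin{itemize}
\item How well can the number of clusters be computed when the centers are not separated at all?
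\item Can all the clusters that stand out in the data be found, with guarantees that do not deteriorate with $k$ or $w_0$?
\end{itemize}

Let $P$ consist of $n$ points in $\R^d$. Let $k(\rho)$ be the least number of parts in a partition of $P$ into sets of spread at most $\rho$. Let $k_\eps(\rho)$ be the least number of disjoint sets of spread at most $\rho$ that cover $(1-\eps)n$ points. These curves are defined for all data, and an ``elbow'' is a range of $\rho$ over which they are flat. Our first two theorems determine how well they can be computed.

\begin{theorem}\label{thm:cluster}
Let $\rho>0$, $0<\eps<1/2$ and $k=k(\rho)$, and suppose $n\ge 400kd/\eps^2$. A randomized algorithm, given only $P,\rho,\eps$, finds in time $\mathrm{poly}(n,d,1/\eps)$ at most $k$ disjoint sets that cover $(1-\eps)n$ points and have spread at most $\Gamma\rho$, where $\Gamma=O(\eps^{-10}\sqrt{\log 2k})$. In particular their number $\hat k$ satisfies
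\[
k_\eps(\Gamma\rho)\le\hat k\le k(\rho).
\]
\end{theorem}

\begin{theorem}\label{thm:hard}
There are absolute constants $c,\eps_0>0$ such that, given $P,\rho,k$, it is NP-hard to distinguish
\begin{enumerate}
\item[(a)] $k(\rho)\le k$ from $k_{\eps_0}(c\rho\sqrt{\log k})>(1+\eps_0)k$, even if $n\ge400kd/\eps_0^2$;
\item[(b)] $k(\rho)\le k$ from $k(n^{1/20}\rho)>k$.
\end{enumerate}
\end{theorem}

For fixed small $\eps$, then, the best efficiently achievable loss in spread is $\Theta(\sqrt{\log k})$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The bound on $n$ serves only to turn weights into sets. For smaller $n$, replicating the points gives the same result with fractional assignments.

\subsection{Our Contributions}
\begin{itemize}
\item \emph{Clustering without separation.} We give matching upper and lower bounds for the number of clusters at a given spread (Theorems~\ref{thm:cluster} and~\ref{thm:hard}).
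\item \emph{Containers.} The exponentially many subsets of $P$ are captured, up to a constant factor in spread, by polynomially many sets (Theorem~\ref{thm:cont}).
\item \emph{The tightest subset.} Finding the subset of a given size with least spread is an obstacle to checking NTSC, and is shown to be APX-hard in \cite{BKK20}. We give a constant-factor approximation for every size, and a $(1+\eps)$-approximation for weights (Theorem~\ref{thm:tight}).
\item \emph{The exact value of $k$.} We list all isolated clusters of any data set (Theorem~\ref{thm:iso}), and read off $k$ from the list (Corollary~\ref{cor:exact}).
\end{itemize}

\subsection{Statement of Results and Our Techniques}

\begin{theorem}\label{thm:cont}
For $0<\eps\le1/2$, a randomized algorithm running in time $n^{O(\eps^{-2}\log(1/\eps))}\mathrm{poly}(d)$ outputs a family of subsets of $P$ with the following property. For every nonempty $C\subseteq P$, some member $T$ satisfies
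\[
|T\cap C|\ge(1-\eps)|C|\qquad\text{and}\qquad\sigma(T)\le120\,\sigma(C)/\sqrt\eps .
\]
\end{theorem}

\begin{theorem}\label{thm:tight}
\begin{enumerate}
\item[(a)] Let $\cK$ be a polytope of probability vectors on $P$, given by linear inequalities. Given $\rho>0$ and $0<\eps\le 1/2$ such that some $u\in\cK$ has $\sigma(u)\le\rho$, a randomized algorithm finds $w\in\cK$ with $\sigma(w)\le(1+\eps)\rho$. Its running time is $n^{O(\eps^{-2}\log(1/\eps))}$ times a polynomial in the input size.
\item[(b)] Given $A\subseteq P$, possibly empty, and $h\ge|A|$, a randomized polynomial time algorithm finds a set $T\supseteq A$ of size exactly $h$ whose spread is at most $20$ times the least possible.
\end{enumerate}
\end{theorem}

When $k>1/\eps$, the points discarded in Theorem~\ref{thm:cluster} may include whole clusters. To count exactly, we look at one cluster at a time. Call $C\subseteq P$ \emph{$(\Gamma,\delta)$-isolated} if every $T\supseteq C$ with $|T|\ge(1+\delta)|C|$ has $\sigma(T)>\Gamma\sigma(C)$. In words, $C$ has no tight \emph{super}-cluster. For constant $\Gamma$ and $\delta$ this follows from separation of order $w_0^{-1/2}$, but it can also hold for any number of clusters at constant separation (Section~\ref{sec:exact}).

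\begin{theorem}\label{thm:iso}
Fix $0<\delta\le1/10$. There is $K_\delta=O(\delta^{-1/2})$ such that, given $P$ and $\Gamma\ge K_\delta$, a randomized polynomial time algorithm outputs a list of $(\Gamma/K_\delta,3\delta)$-isolated sets with the following property. Every $(\Gamma,\delta)$-isolated set $C$ has a listed set $T$ with $|T\triangle C|\le2\delta|T\cap C|$.
\end{theorem}

All our algorithms search for a hidden set while maintaining a distribution $p$ on the points. If $p$ has no large part of small spread, a semidefinite program supplies a random sinusoid that varies substantially under $p$. A sinusoid of long wavelength is nearly constant on a set of small spread. So one bit about its value on the hidden set is informative, and logarithmically many such bits exhaust the available entropy.

There are two ways to obtain the bits. We can \emph{guess} them. This succeeds with inverse polynomial probability and allows a constant wavelength, giving Theorems~\ref{thm:cont} and~\ref{thm:tight}. Or we can \emph{read them off a random seed point}. The seed must then answer like the rest of its cluster in all $O(\log k)$ rounds, which requires wavelength about $\sqrt{\log k}$. In return, almost every attempt captures an entire cluster, so about $k$ attempts suffice. This gives Theorem~\ref{thm:cluster}.

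We have not optimized constants or powers of $\eps$. The exponents in Theorems~\ref{thm:cont}--\ref{thm:iso} are very large constants.

\subsection{Related Work}

Elbow heuristics and the gap statistic \cite{TWH01} are the usual ways to choose $k$. Deterministic conditions based on the spectral norm go back to \cite{KK10,AS12}, where $k$ is given. The problem of finding $k$ under such conditions is studied in \cite{BKK20,BKK22}. The second of these papers finds subsets of low spread by Cheeger rounding of a semidefinite program. Diakonikolas, Kane, Lee and Pittas \cite{DKLP23} cluster at separation $(\sigma_i+\sigma_j)/\sqrt{w_0}$, given a lower bound on the weights. All these clustering results assume separation. Sinop \cite{Sin16} studies a different objective, the spectral norm of the scatter pooled over all clusters.

The work closest to Theorems~\ref{thm:cont} and~\ref{thm:tight} is on list-decodable mean estimation \cite{CSV17,DKS18}. The mean of a set of $h$ points can be listed to within $O(\sqrt{n/h})$ spreads \cite{DKK21}, which leads to the same ratio for the tightest weighted subset. More importantly, the multifilter of Diakonikolas, Kane and Kongsgaard \cite{DKK20} can be read as producing weighted containers. They keep a constant fraction of $C$ and lose a factor $O(\log(n/|C|))$ in spread. The multifilter discards points, so its errors accumulate along a branch. We only reweight points, and this lets us remove the logarithm. A different trade of list size for accuracy, for Gaussian means, appears in \cite{CCKL25}.

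We borrow several ideas. Cores of bounded covariance appear in \cite{SCV18}, the sinusoids are the random features of \cite{RR07}, and the entropy potential is the standard one for multiplicative weights \cite{AHK12}. The seeded procedure is an adaptive, discrete relative of Eldan's low-entropy decompositions \cite{Eld20}, in the Bayesian form of El Alaoui and Montanari \cite{EM22}. Our rounding lemma is a variant of the barrier argument of \cite{BSS12}. The word ``container'' comes from \cite{BMS15,ST15}.

\subsection{Preliminaries}\label{sec:prel}

The points $x_1,\dots,x_n$ of $P$ need not be distinct. For a weight vector $s\ge0$, let $|s|=\sum_is_i$, let $\mu(s)$ be the weighted mean, and put
\[
M_\nu(s)=\sum_is_i(x_i-\nu)(x_i-\nu)^T,\qquad \sigma(s)^2=\|M_{\mu(s)}(s)\|/|s| .
\]
We identify sets with indicator vectors, and write $p|_G$ for $p$ with the entries outside $G$ set to zero. Since
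\[
M_\nu(s)=M_{\mu(s)}(s)+|s|(\mu(s)-\nu)(\mu(s)-\nu)^T,
\]
we have $|s|\sigma(s)^2\le\|M_\nu(s)\|$ for every $\nu$. The next two statements are proved in the appendix. The first is essentially in \cite{BKK20}.

\begin{claim}\label{cl:basic}
(a) If $\emptyset\ne A\subseteq B$, then both $\sigma(A)$ and $|\mu(A)-\mu(B)|$ are at most $\sigma(B)\sqrt{|B|/|A|}$.
(b) If $|A\cap B|\ge|B|/2$, then $\sigma(A\cup B)\le4\max(\sigma(A),\sigma(B))$.
\end{claim}

\begin{lemma}\label{lem:round}
Let $s\in[0,1]^n$. Suppose that $\|M_\nu(s)\|\le B$, and that $|x_i-\nu|^2\le B$ whenever $s_i>0$. In polynomial time we can find a set $T$ that contains all $i$ with $s_i\ge1/2$, and has $|T|\ge|s|$ and $\|M_\nu(T)\|\le18B$.
\end{lemma}

By Claim~\ref{cl:basic}(a), $\sigma(C)$ lies between $\mathrm{diam}(C)/(2\sqrt n)$ and $\mathrm{diam}(C)$. Hence a list of $O(n^2\log n)$ \emph{scales} contains a value in $[\sigma(C),1.1\sigma(C)]$ for every $C$ of positive spread.

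A \emph{view} is a positive semidefinite matrix $W$ of trace one. We write $|z|_W^2=z^TWz$. For positive semidefinite $M$, the norm $\|M\|$ is the maximum of $\tr(WM)$ over all views. We allow real arithmetic and Gaussian sampling, and need only approximate solutions of semidefinite programs. Our randomized algorithms succeed with probability $1-2^{-\Omega(n)}$.

Section~\ref{sec:tools} sets up the common tools. Section~\ref{sec:seed} proves Theorem~\ref{thm:cluster}, and Section~\ref{sec:cont} proves Theorems~\ref{thm:cont} and~\ref{thm:tight}. Section~\ref{sec:exact} treats isolated sets and the exact value of $k$. Section~\ref{sec:np} proves Theorem~\ref{thm:hard}.

\section{Cores and Waves}\label{sec:tools}

Fix a wavelength $L>0$. For a probability vector $p$ and a view $W$, let
\[
D_W(p)=\sum_{i,j}p_ip_j\min\big(1,|x_i-x_j|_W^2/L^2\big).
\]

\begin{lemma}\label{lem:core}
Given $p$, $L$ and $0<\eta\le1/16$, in polynomial time we can find either a view $W$ with $D_W(p)\ge\eta$, or a set $G$ (a \emph{core}) with $p(G)\ge1-8\eta$ and $\sigma(p|_G)^2\le16\eta L^2$.
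\end{lemma}
\begin{proof}
Write $z_{ij}=x_i-x_j$. Then $D_W(p)$ is the minimum over $c\in[0,1]^{n\times n}$ of
\[
F(W,c)=\sum_{i,j}p_ip_j\big(c_{ij}|z_{ij}|_W^2/L^2+1-c_{ij}\big).
\]
The function $F$ is affine in each argument, so its saddle point is given by a semidefinite program. Solving it to accuracy $\eta$, we get either $W$ with $D_W(p)\ge\eta$, or $c$ with $F(W,c)\le2\eta$ for all $W$.

In the second case let $G=\{i:\sum_lp_lc_{il}\ge3/4\}$. By Markov's inequality, $p(G)\ge1-8\eta\ge1/2$. Fix a unit vector $v$ and put $e_i=\sum_lp_lc_{il}(v\cdot z_{il})^2$, so that $\sum_ip_ie_i\le2\eta L^2$. For $i,j\in G$ we have $\sum_lp_lc_{il}c_{jl}\ge1/2$. Therefore
\[
(v\cdot z_{ij})^2\le2\sum_lp_lc_{il}c_{jl}\big(2(v\cdot z_{il})^2+2(v\cdot z_{jl})^2\big)\le4(e_i+e_j).
\]
The variance of $p|_G$ along $v$ is
\[
\frac1{2p(G)^2}\sum_{i,j\in G}p_ip_j(v\cdot z_{ij})^2\le\frac{8\eta L^2}{p(G)}\le16\eta L^2.\qedhere
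\]
\end{proof}

The next lemma turns a core, which is a weighted object, into a set.

\begin{lemma}\label{lem:flat}
Suppose $p(G)\ge\beta>0$ and $\|M_\nu(p|_G)\|\le R^2$. We can compute $H\subseteq G$ with $p(H)\ge p(G)-\beta$. If moreover $|x_i-\nu|^2\le R^2|H|/\beta$ for all $i\in G$, we can compute $T\supseteq H$ with $\sigma(T)^2\le18R^2/\beta$.
\end{lemma}
\begin{proof}
Let $t$ be the least number with $p(\{i\in G:p_i\le t\})\ge\beta$, and let $H=\{i\in G:p_i\ge t\}$. Then $p(G\setminus H)<\beta$. Put $s_i=\min(1,p_i/t)$ on $G$ and $s_i=0$ elsewhere. We have $|s|\ge\beta/t$ and $|s|\ge|H|$. Also $\|M_\nu(s)\|\le R^2/t\le R^2|s|/\beta$. Apply Lemma~\ref{lem:round} with $B=R^2|s|/\beta$.
\end{proof}

A \emph{wave} drawn from a view $W$ is the random function
\[
\phi(x)=\cos(v\cdot x/L+\theta),\qquad v\sim N(0,W),\quad\theta\text{ uniform in }[0,2\pi).
\]
Let $\kappa(x,y)=1-\exp(-|x-y|_W^2/2L^2)$. Averaging over $\theta$ and then over $v$ gives $\E\,\phi(x)\phi(y)=(1-\kappa(x,y))/2$. Hence
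\begin{equation}\label{eq:wave}
\E(\phi(x)-\phi(y))^2=\kappa(x,y),\qquad
\frac13\min\Big(1,\frac{|x-y|_W^2}{L^2}\Big)\le\kappa(x,y)\le\frac{|x-y|_W^2}{2L^2}.
\end{equation}
For a probability vector $q$, write $\phi(q)=\sum_iq_i\phi(x_i)$ and $\kappa(q)=\sum_{i,j}q_iq_j\kappa(x_i,x_j)$. Then
\begin{equation}\label{eq:wave2}
\E\,\phi(q)^2=\frac{1-\kappa(q)}2,\qquad\E\,\Var_q(\phi)=\frac{\kappa(q)}2,\qquad\frac{D_W(q)}3\le\kappa(q)\le\frac{\sigma(q)^2}{L^2}.
\end{equation}

\section{Polynomial Time Clustering without Separation}\label{sec:seed}

\subsection{Capturing the cluster of a random point}

The procedure in Figure~\ref{fig:loc} draws a seed and then learns about it only through noisy bits. It stops as soon as the posterior distribution of the seed has a core.

\begin{figure}[h]
\centering\fbox{\parbox{0.93\textwidth}{
Let $N=\lceil\ln(2k)/\eta^2\rceil$ and $L=\sqrt N/\eta^2$.
\begin{enumerate}
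\item Draw a seed $X$ uniformly from $U$. Let $p$ be uniform on $U$.
\item Repeat at most $N$ times. Apply Lemma~\ref{lem:core} to $p$. If it gives a core $G$, go to step 3. Otherwise draw a wave $\phi$ from the view, and draw $b\in\{\pm1\}$ with probability $\frac12+\frac14b\,\phi(X)$. Multiply each $p_i$ by $\frac12+\frac14b\,\phi(x_i)$ and normalize.

If no core is found, return $H=T=\emptyset$.
\item Let $\nu=\mu(p|_G)$ and $R^2=16\eta L^2$. Delete from $G$ the points with $|x_i-\nu|^2>dR^2/\eta$. Apply Lemma~\ref{lem:flat} with $\beta=\eta$ to get $H$ and, if $|H|\ge d$, also $T$. If $|H|<d$, let $T=\emptyset$.
\end{enumerate}}}
\caption{\textbf{Localize}$(U,k,\eta)$, for $\eta\le1/16$.}\label{fig:loc}
\end{figure}

\paragraph{Analysis}
Since $\tr M_\nu(p|_G)\le dR^2$, step 3 deletes $p$-mass at most $\eta$. So whenever a core is found, $p(H)\ge1-10\eta$. If $|H|\ge d$, then Lemma~\ref{lem:flat} applies in full and gives $T\supseteq H$ with $\sigma(T)\le17L$.

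\begin{lemma}\label{lem:seed}
Suppose $U$ is partitioned into $U_1,\dots,U_k$, and there are points $\mu_\ell$ with $\sum_\ell\|M_{\mu_\ell}(U_\ell)\|\le|U|$. Let $X'$ be a uniform point of the part containing $X$, independent of the run given $X$. Then $\Pr[X'\notin H]\le204\eta$.
\end{lemma}
\begin{proof}
The \emph{transcript} $Z$ is the sequence of waves and bits. It determines the views and the set $H$. At all times $p$ is the conditional law of $X$ given the transcript so far. For $y\in\R^d$, let $\cL_y$ be the law of $Z$ when the bits are drawn using $\phi(y)$ in place of $\phi(X)$. Let $\mu_X$ denote $\mu_\ell$ for the part $U_\ell$ containing $X$.

\emph{The seed answers like its center.} Every bit has probability in $[1/4,3/4]$. Bounding relative entropy by $\chi^2$, the laws of a bit under $y$ and under $x$ have relative entropy at most $(\phi(y)-\phi(x))^2/3$. Let $W_t$ be the view in round $t$. By the chain rule and (\ref{eq:wave}),
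\[
\KL(\cL_{\mu_\ell}\,\|\,\cL_x)\le\frac1{6L^2}\,\E_{\cL_{\mu_\ell}}\sum_t|x-\mu_\ell|^2_{W_t}.
\]
The order of the arguments matters here: under $\cL_{\mu_\ell}$, the views do not depend on $x$. So we may sum over $x\in U_\ell$ inside the expectation, and the sum is at most $N\|M_{\mu_\ell}(U_\ell)\|/6L^2$. Hence $\E\,\KL(\cL_{\mu_X}\|\cL_X)\le N/6L^2=\eta^4/6$. By the inequalities of Pinsker and Jensen,
\begin{equation}\label{eq:tv}
\E\,\TV(\cL_X,\cL_{\mu_X})\le\eta^2 .
\end{equation}

\emph{A core is found.} We bound the mutual information $I(X;Z)$ in two ways. Given the past and the wave, a bit carries information at least $\Var_p(\phi)/8$ about $X$, by Pinsker's inequality. By (\ref{eq:wave2}), this is at least $\eta/48$ on average over the wave. So
\[
I(X;Z)\ge\frac{\eta N}{48}\Pr[\text{no core is found}].
\]
For the upper bound, $I(X;Z)\le\E\,\KL(\cL_X\|\cL)$ for every fixed law $\cL$. Taking $\cL=\frac1k\sum_\ell\cL_{\mu_\ell}$ gives
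\[
I(X;Z)\le\ln k+\E\,\KL(\cL_X\|\cL_{\mu_X}).
\]
The likelihood ratio $r$ of $\cL_X$ to $\cL_{\mu_X}$ is at most $3^N$, and $r\ln r\le(r-1)_+(1+\ln 3^N)$. So the last relative entropy is at most $3N$ times the total variation distance. With (\ref{eq:tv}) we get $I(X;Z)\le\ln k+3N\eta^2\le4N\eta^2$. Thus no core is found with probability at most $192\eta$.

\emph{The cluster is captured.} Given $Z$, the seed has law $p$. So $\Pr[X\notin H]\le192\eta+10\eta$. The point $X'$ is also uniform on $U$, and $\mu_{X'}=\mu_X$. By (\ref{eq:tv}), $\E\,\TV(\cL_X,\cL_{X'})\le2\eta^2$. Generating the transcript from $X'$ instead of $X$ therefore changes the probability of the event $X'\notin H$ by at most $2\eta^2$. After this change, its probability equals $\Pr[X\notin H]$.
\end{proof}

\subsection{Peeling off the clusters}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
We work with $\eps<1/26$ and $n\ge2kd/\eps^2$, and leave at most $13\eps n$ points uncovered. Replacing $\eps$ by $\eps/13$ then gives the theorem. Rescale so that $\rho^2=\eps$, and put $\eta=\eps^3/204$.

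First suppose $k$ is known. Start with $U=P$. While $|U|\ge\eps n$, and for at most $2k$ steps, call \textbf{Localize}$(U,k,\eta)$ and remove the returned set $T$ from $U$. At the end, output the $k$ largest of the removed sets. Each has spread at most $17L$, which in the original units is $O(\rho\,\eps^{-10}\sqrt{\log2k})$.

Let $C_1,\dots,C_k$ be a partition of $P$ into sets of spread at most $\rho$. At any step put $U_\ell=U\cap C_\ell$ and $\mu_\ell=\mu(C_\ell)$. Then $\sum_\ell\|M_{\mu_\ell}(U_\ell)\|\le n\rho^2\le|U|$, so Lemma~\ref{lem:seed} applies.

Call $\ell$ \emph{live} if $|U_\ell|>\max(\eps^2|C_\ell|,2d)$. Call a step \emph{good} if the seed lies in a live part $U_\ell$ and $|U_\ell\setminus H|\le\eps^2|U_\ell|$. The parts that are not live hold at most $2\eps^2n\le2\eps|U|$ points. By Lemma~\ref{lem:seed} and Markov's inequality, the second condition fails with probability at most $\eps$. So each step is good with probability at least $1-3\eps$, whatever happened before.

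In a good step $|H|\ge d$. Hence $T\supseteq H$, and $\ell$ is never live again. So there are at most $k$ good steps. The expected number of other steps is at most $6\eps k$, so with probability at least $1/2$ there are at most $12\eps k<k$ of them. In that case the loop ends with $|U|<\eps n$, after removing at most $(1+12\eps)k$ sets. Keeping the $k$ largest loses at most $12\eps n$ further points.

If $k$ is unknown, try $k'=1,2,\dots$, with $n$ independent runs for each value. Accept the first output with the required coverage. With probability $1-2^{-n}$, this happens for some $k'\le k$.
\end{proof}

\section{Containers and the Tightest Subset}\label{sec:cont}

We now use a constant wavelength $L\ge25$. Put $\gamma=1/(4L^2)$. Throughout this section Lemma~\ref{lem:core} is used with $\eta=9/L^2$. So it returns either a view with $D_W(p)\ge9/L^2$, or a core with $p(G)\ge1-72/L^2$ and $\sigma(p|_G)\le12$.

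\subsection{Guessing the bits}

Let $u$ be a hidden probability vector, and let $p$ start uniform. To \emph{update} $p$ by a function $\psi$ with values in $[-1,1]$ is to multiply each $p_i$ by $e^{\gamma\psi(x_i)}$ and normalize. Call the update \emph{useful} if $\psi(u)-\psi(p)\ge\gamma$.

By Hoeffding's lemma, the logarithm of the normalizing factor is at most $\gamma\psi(p)+\gamma^2/2$. So a useful update lowers $\KL(u\|p)$ by at least $\gamma^2/2$. This quantity is nonnegative and starts at no more than $\ln n$. Hence the first $N=\lceil2\gamma^{-2}\ln n\rceil+1$ updates cannot all be useful.

\begin{lemma}\label{lem:progress}
Suppose $\sigma(u)\le1$, and let $W$ be a view such that either
\begin{enumerate}
\item[(i)] $D_W(p)\ge9/L^2$, or
\item[(ii)] $p$ has a core $G$ whose mean $\nu=\mu(p|_G)$ satisfies $|\mu(u)-\nu|_W\ge600/L$.
\end{enumerate}
Then the update by a wave drawn from $W$ is useful with probability at least $\gamma^2/3$.
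\end{lemma}
\begin{proof}
Let $\|\cdot\|_2$ be the root mean square over the random wave. We first show that $A=\phi(u)-\phi(p)$ has $\|A\|_2\ge2\gamma$.

In case (i), (\ref{eq:wave2}) gives $\kappa(u)\le1/L^2$ and $\kappa(p)\ge3/L^2$. So $\|\phi(u)\|_2^2-\|\phi(p)\|_2^2\ge1/L^2$. Both norms are at most $1/\sqrt2$, so $\|A\|_2\ge1/(\sqrt2L^2)\ge2\gamma$.

In case (ii), Taylor's formula gives $|\phi(q)-\phi(\mu(q))|\le\sigma(q)^2|v|^2/2L^2$ for every probability vector $q$. Since $\E|v|^4\le3$, we get $\|\phi(q)-\phi(\mu(q))\|_2\le\sigma(q)^2/L^2$. Apply this to $u$ and to $q=p|_G/p(G)$, and note that $|\phi(p)-\phi(q)|\le144/L^2$. By (\ref{eq:wave}),
\[
\|A\|_2\ge\|\phi(\mu(u))-\phi(\nu)\|_2-\frac{1+144+144}{L^2}\ge\frac{600/\sqrt3-289}{L^2}\ge2\gamma .
\]

Since $|A|\le2$, it follows that $\Pr[|A|\ge\gamma]\ge3\gamma^2/4$. Replacing $\theta$ by $\theta+\pi$ shows that $A$ is symmetric, so $\Pr[A\ge\gamma]\ge3\gamma^2/8$.
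\end{proof}

Both algorithms below run for $N$ rounds. We will show that each round, whatever the past, either succeeds or makes a useful update with probability at least $\gamma^2/3$. A run then succeeds with probability at least
\begin{equation}\label{eq:succ}
(\gamma^2/3)^N=n^{-O(L^4\log L)},
\end{equation}
and we repeat it $2n(\gamma^2/3)^{-N}$ times.

\subsection{Containers}

The procedure is given in Figure~\ref{fig:cont}. We run it for every scale $\rho$, every size $h$ and every point $x_0\in P$. We also output, for each location, the set of all points at that location. This takes care of the sets of spread zero.

\begin{figure}[h]
\centering\fbox{\parbox{0.93\textwidth}{
Rescale so that $\rho=1$, and keep only the points within distance $2\sqrt h$ of $x_0$. Let $L=24/\sqrt\eps$ and let $p$ be uniform. Repeat $N$ times:
\begin{enumerate}
\item Apply Lemma~\ref{lem:core} to $p$. If it gives a view, update $p$ by a wave drawn from it.
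\item If it gives a core $G$, apply Lemma~\ref{lem:flat} with $\nu=\mu(p|_G)$, $R=12$ and $\beta=\eps/4$ to get $H$. If $|H|\ge h/2$, output the set $T$ of that lemma. In either case, update $p$ by the indicator of the complement of $H$.
\end{enumerate}}}
\caption{\textbf{Containers}$(\rho,h,x_0,\eps)$.}\label{fig:cont}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
In step 2, every point is within distance $4\sqrt h$ of $\nu$. So Lemma~\ref{lem:flat} applies in full when $|H|\ge h/2$, and $\sigma(T)\le102\rho/\sqrt\eps$ in the original units.

Fix $C$ with $\sigma(C)>0$. Consider the runs with $\sigma(C)\le\rho\le1.1\sigma(C)$, $h=|C|$ and $x_0\in C$. By Claim~\ref{cl:basic}(a), all points of $C$ are kept. Let $u$ be uniform on $C$.

An update in step 1 is useful with probability at least $\gamma^2/3$, by Lemma~\ref{lem:progress}(i). In step 2 we have $p(H)\ge1-\eps/8-\eps/4$. If $u(H)<1-\eps$, then the update is useful, because $5\eps/8\ge\gamma$. Otherwise $|H\cap C|\ge(1-\eps)h\ge h/2$, and the set $T$ is a container for $C$.

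By (\ref{eq:succ}), all repetitions fail for $C$ with probability at most $e^{-2n}$. A union bound over the $2^n$ sets $C$ finishes the proof.
\end{proof}

\subsection{The tightest subset}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(a) Rescale so that $\rho=1$, and let $L=600/\sqrt\eps$. In each round apply Lemma~\ref{lem:core} to $p$. If it gives a view, update by a wave from that view. If it gives a core with mean $\nu$, solve the semidefinite program
\[
\min_{w\in\cK}\|M_\nu(w)\|=\max_W\min_{w\in\cK}\tr(WM_\nu(w))
\]
to accuracy $\eps$. If this yields $w$ with $\|M_\nu(w)\|\le1+2\eps$, then $\sigma(w)\le1+\eps$ and we stop. Otherwise it yields a view $W$ with $\tr(WM_\nu(w))\ge1+\eps$ for all $w\in\cK$, and we update by a wave from $W$. Taking $w=u$ gives
\[
1+\eps\le\sigma(u)^2+|\mu(u)-\nu|_W^2,
\]
so $|\mu(u)-\nu|_W\ge\sqrt\eps=600/L$. Lemma~\ref{lem:progress} therefore covers both kinds of update, and (\ref{eq:succ}) applies.

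(b) It is easy to check whether the optimum is zero. Otherwise let $C$ be optimal, and guess a point $x_0\in C$ and a scale $\rho\in[\sigma(C),1.1\sigma(C)]$. Let $\cK$ consist of the probability vectors $w\le1/h$ that equal $1/h$ on $A$ and are supported within distance $2\rho\sqrt h$ of $x_0$. It contains the uniform distribution on $C$. Part (a) gives $w\in\cK$ with $\sigma(w)\le1.5\rho$.

Apply Lemma~\ref{lem:round} with $s=hw$, $\nu=\mu(w)$ and $B=16h\rho^2$. The resulting set contains $A$ and has at least $h$ points. Any $h$ of them that include $A$ have spread at most $\sqrt{288}\,\rho\le20\sigma(C)$. Output the best set found over all guesses.
\end{proof}

Part (b) shows that the factor $\sqrt{\log k}$ disappears if we allow a large enough constant multiple of $k$ clusters.

\begin{corollary}
Let $k=k(\rho)$. In randomized polynomial time we can cover $(1-\eps)n$ points by at most $\lceil2k\ln(1/\eps)\rceil$ disjoint sets of spread at most $30\rho/\sqrt\eps$.
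\end{corollary}
\begin{proof}
Let $U$ be the set of uncovered points, with $|U|\ge\eps n$. Take an optimal partition $C_1,\dots,C_k$. The clusters with $|U\cap C_\ell|<\eps|C_\ell|/2$ hold at most half of $U$. So some other cluster has $|U\cap C_\ell|\ge|U|/2k$, and $\sigma(U\cap C_\ell)\le\rho\sqrt{2/\eps}$ by Claim~\ref{cl:basic}(a). Run Theorem~\ref{thm:tight}(b) on $U$ for every $h$, and remove the largest set found with spread at most $30\rho/\sqrt\eps$. This shrinks $U$ by a factor of at least $1-1/2k$.
\end{proof}

\section{Identifying $k$ Exactly}\label{sec:exact}

\subsection{Listing the isolated sets}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Compute containers with $\eps=\delta/2$. Let $K=120/\sqrt\eps$ and $K_\delta=80K$. For each container $T$ and each size $h\ge(1+3\delta)|T|$, run Theorem~\ref{thm:tight}(b) with $A=T$. List $T$ if all the supersets found have spread greater than $\Gamma\sigma(T)/4K$. Then every listed set is $(\Gamma/K_\delta,3\delta)$-isolated, and every $(\Gamma/4K,3\delta)$-isolated container is listed.

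Let $C$ be $(\Gamma,\delta)$-isolated, and let $T$ be its container. By Claim~\ref{cl:basic}(b), $\sigma(T\cup C)\le4K\sigma(C)\le\Gamma\sigma(C)$. Hence $|T\cup C|<(1+\delta)|C|$, and so $|T\triangle C|\le\frac32\delta|C|\le2\delta|T\cap C|$.

It remains to see that $T$ is listed. If it is not, some $T'\supseteq T$ has
\[
|T'|\ge(1+3\delta)|T|\ge(1+\delta)|C|\qquad\text{and}\qquad\sigma(T')\le\Gamma\sigma(T)/4K\le\Gamma\sigma(C)/4 .
\]
Claim~\ref{cl:basic}(b) then gives $\sigma(T'\cup C)\le\Gamma\sigma(C)$, which contradicts the isolation of $C$.
\end{proof}

\subsection{Reading off $k$}

Fix $\delta=1/400$, so that $K_\delta$ is an absolute constant. Let $\Gamma\ge K_\delta$, and let $h$ be a size below which sets are ignored. As with the size threshold in NTSC, $h$ may be far smaller than every cluster. We impose two conditions on a ground truth partition $C_1,\dots,C_k$.
\begin{itemize}
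\item[(A)] Each $C_\ell$ is $(\Gamma,\delta)$-isolated and has at least $2h$ points.
\item[(B)] For each $(\Gamma/K_\delta,3\delta)$-isolated set $T$ with $|T|\ge h$, some union $U$ of ground truth clusters has $|T\triangle U|\le|T|/100$.
\end{itemize}
Condition (A) takes the place of separation. Condition (B) says that the ground truth overlooks no cluster, and takes the place of NTSC. We do not claim that NTSC implies it.

\begin{corollary}\label{cor:exact}
Under (A) and (B), a randomized polynomial time algorithm given $P,\Gamma,h$ outputs exactly $k$ sets $S_1,\dots,S_k$, with $|S_\ell\triangle C_\ell|\le|C_\ell|/20$. In particular, all partitions that satisfy (A) and (B) have the same number of parts.
\end{corollary}
\begin{proof}
Go through the listed sets $T$ with $|T|\ge h$ in order of increasing size. Keep $T$ unless the previously kept sets $S$ with $|S\cap T|\ge|S|/2$ have total size at least $|T|/4$.

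Say that $S$ \emph{represents} $\ell$ if $|S\triangle C_\ell|\le|C_\ell|/20$. Let $T_\ell$ be the listed set that Theorem~\ref{thm:iso} provides for $C_\ell$. It satisfies $h\le|T_\ell|\le1.01|C_\ell|$. We show by induction that the kept sets represent distinct indices, and that $\ell$ is represented once $T_\ell$ has been processed. Let $T$ be the current set, and let $U=\bigcup_{j\in I}C_j$ be as in (B). If $T=T_\ell$, we may take $I=\{\ell\}$, and Case 1 applies.

\emph{Case 1: some $\ell\in I$ has $1.01|C_\ell|\ge|T|$.} Then $|U\setminus C_\ell|\le0.02|T|$. So $|T\triangle C_\ell|\le0.03|T|$, and $T$ represents $\ell$. If a kept set $S$ already represents $\ell$, then $|S\cap T|\ge0.9|C_\ell|\ge|S|/2$ and $|S|\ge|T|/4$, so $T$ is rejected. Otherwise, each kept $S$ with $|S\cap T|\ge|S|/2$ represents some $j\ne\ell$, and $|C_j\cap T|\ge0.4|S|$. These sets have total size at most $|T\setminus C_\ell|/0.4<|T|/4$, so $T$ is kept.

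\emph{Case 2: all $j\in I$ have $1.01|C_j|<|T|$.} Each such $T_j$ has been processed, so $j$ is represented by a kept set $S_j$. The clusters $C_j$, $j\in I$, with $|C_j\setminus T|>|C_j|/10$ have total size at most $|T|/10$. The others have total size at least $0.89|T|$, and they satisfy $|S_j\cap T|\ge0.85|C_j|\ge|S_j|/2$. So $T$ is rejected.
\end{proof}

The next lemma gives sufficient conditions for (A) and (B). Its proof is in the appendix. Write $\mu_\ell=\mu(C_\ell)$ and $\sigma_\ell=\sigma(C_\ell)$.

\begin{lemma}\label{lem:suff}
\begin{enumerate}
\item[(a)] If all $|C_\ell|\ge w_0n$, and $|\mu_\ell-\mu_j|>3\Gamma(\sigma_\ell+\sigma_j)/\sqrt{\delta w_0}$ for all $\ell\ne j$, then every $C_\ell$ is $(\Gamma,\delta)$-isolated.
\item[(b)] The same conclusion holds if the clusters have equal sizes, and their projections on some line lie in intervals separated by gaps of at least $g>2\Gamma\max_\ell\sigma_\ell/\sqrt\delta$.
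\item[(c)] Suppose every set of at least $h$ points has spread at least $a>0$. Suppose also that $\|M_{\mu_\ell}(S)\|\le b^2|S|$ for every $\ell$ and every $S\subseteq C_\ell$ with $|S|\ge h/(1000k)$. Then (B) holds whenever $\Gamma/K_\delta\ge3+4b/a$.
\end{enumerate}
\end{lemma}

By (a), Theorem~\ref{thm:iso} lists every cluster at the separation of \cite{DKLP23}. By (b), it also applies when the separation does not grow with $k$.

\section{NP-hardness}\label{sec:np}

We reduce from the gap version of vertex cover in cubic graphs, which follows from \cite{ALMSS98,AK00}. There is a constant $0<\xi<1$ for which the following is NP-hard. Given a cubic graph $G_0=(V_0,E_0)$ and $k_0\le|V_0|$, decide whether $G_0$ has a vertex cover of size $k_0$ (YES), or every cover has size at least $k_0+\xi|E_0|$ (NO). We may assume that $|V_0|$ is large.

In a NO instance, a vertex set $J$ leaves at least $k_0+\xi|E_0|-|J|$ edges uncovered. Taking expectations gives:
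\begin{quote}
$(*)$ In a NO instance, a random set $J\subseteq V_0$ with $\E|J|\le k_0+\xi|E_0|/2$ leaves, in expectation, at least a $\xi/2$ fraction of the edges uncovered.
\end{quote}

\subsection{The factor $\sqrt{\log k}$}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $t=\lceil\log_2|V_0|\rceil$, and regard the vertices as strings in $\{0,1\}^t$. A \emph{leaf} is a string $yv$ with $y\in\{0,1\}^{2t}$ and $v\in V_0$. There is one coordinate for each binary string of length at most $3t$. Let $\pi(\ell)$ be the indicator vector of the prefixes of the leaf $\ell$.

A random point is generated as follows. Pick an edge $vv'$ and a number $a\in\{1,\dots,t\}$ uniformly. Pick uniform strings $y,y'\in\{0,1\}^{2t}$ that share their first $a$ bits and are independent afterwards. The point is the coordinatewise maximum of $\pi(yv)$ and $\pi(y'v')$, and we call these two leaves its \emph{ends}. Let $P$ be a multiset realizing this distribution. It has polynomial size, and we may replicate it until $n\ge400kd/\eps_0^2$. Put $k=k_04^t\le8^t$ and $\rho^2=8/t$.

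\emph{YES instances.} Assign each edge to an endpoint in the cover, and each point to the corresponding end. This gives at most $k$ clusters. Consider a random point $x$ in the cluster of $\ell=yv$. Then $z=x-\pi(\ell)$ is the indicator of those prefixes of $y'v'$ that are not prefixes of $\ell$.

For a string $u$ that is not a prefix of $\ell$, let $b(u)$ be the length of its longest common prefix with $\ell$. Put $m(u)=|u|-\min(b(u),t)$, which lies in $[1,3t]$. The event $z_u=1$ requires $a\le b(u)$, and then requires $\min(|u|,2t)-a$ free bits of $y'$ to match $u$. So
\[
\Pr[z_u=1]\le\frac2t\,2^{\min(b(u),t)-\min(|u|,2t)}\le\frac2t\,2^{-m(u)/3}.
\]
All strings in the support of one $z$ have the same $b(u)$, so their values $m(u)$ are distinct. Since $\sum_{m\ge1}2^{-m/3}<4$, Cauchy--Schwarz gives, for every unit vector $f$,
\[
\E(f\cdot z)^2\le4\sum_u2^{m(u)/3}\Pr[z_u=1]\,f_u^2\le8/t .
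\]
Thus $k(\rho)\le k$.

\emph{NO instances.} Let $S$ have $\sigma(S)^2\le\xi/20$, and let $f_u$ be the fraction of its points with coordinate $u$ equal to $1$. Then $f_u(1-f_u)\le\xi/20$, so $f_u\le\xi/10$ or $f_u\ge1-\xi/10$. The empty string has $f_u=1$. For $|u|<3t$ we have $f_{u0}+f_{u1}\ge f_u$, so if $f_u\ge1-\xi/10$, the same holds for $u0$ or $u1$. Descending in this way, we find a leaf that is an end of all but a $\xi/10$ fraction of $S$.

Take at most $(1+\xi/2)k$ disjoint sets of this kind, and let $\Lambda$ be the set of their leaves. Choose $a$ and a common prefix of length $a$ at random, and extend the prefix independently to a string $y_v\in\{0,1\}^{2t}$ for each $v\in V_0$. The set $J=\{v:y_vv\in\Lambda\}$ has $\E|J|=|\Lambda|/4^t\le k_0+\xi|E_0|/2$. For each edge $vv'$, the pair $(y_v,y_{v'})$ has the law used to generate points. By $(*)$, at least $\xi n/2$ points have no end in $\Lambda$. Our sets contain at most $\xi n/10$ of them, so at least $0.4\xi n$ points are left out.

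Since $\log_2k\le3t$, the theorem holds with $\eps_0=\xi/3$ and $c^2=\xi/480$.
\end{proof}

\subsection{Covering every point}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Let $\lambda=|V_0|$ and $q=\lceil2\lambda^6/\xi\rceil$. Replace each vertex of $G_0$ by $q$ copies, and each edge by a complete bipartite graph. Call the result $(V,E)$, and let $m=|V|=q\lambda$. Let $N$ be the largest perfect square not exceeding $\xi q|E_0|/2$, so that $\xi m/2\le N\le m$. Put $k=qk_0+N$, $\rho=2$ and $M=\lambda\sqrt N$.

We use three mutually orthogonal blocks of coordinates. The first has basis $e_j$, $j\in V$. The second has basis $f_i$, $1\le i\le N$. The third has dimension $r=\lceil\log_2(N+1)\rceil$, and contains distinct nonzero $0/1$ vectors $c_1,\dots,c_N$. The data consist of:
\begin{itemize}
\item one \emph{edge point} $M(e_j+e_{j'})$ for each edge $jj'\in E$;
\item $\lambda^2$ copies of the \emph{filler point} $Me_j+\sqrt Nf_i$, for each $i$ and $j$;
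\item $H=\lambda^4mr$ copies of the \emph{anchor} $\sqrt Nf_i+\lambda c_i$, for each $i$.
\end{itemize}
Thus $n=O(\lambda^{18}\log\lambda)$.

\emph{YES instances.} The graph $(V,E)$ has a cover of size $qk_0$. For each $j$ in it, form a cluster from the $\lambda^2N$ filler points with index $j$ and the edge points assigned to $j$. Its scatter matrix about $Me_j$ has norm $\lambda^2N$, so its spread is at most $1$. Assign each remaining filler point to the anchor with the same index $i$. The scatter about this anchor has norm at most $2\lambda^2M^2+2\lambda^4mr\le4H$, so the spread is at most $2$.

\emph{NO instances.} Suppose $P$ is partitioned into at most $k$ sets of spread at most $R$, where $R^2=\xi\lambda^2/(100r)$. Let $T$ be one of them. In the first block, the covariance of $T$ has trace at most $mR^2$, and distinct values are at least $M$ apart. So two random points of $T$ differ in this block with probability at most $2mR^2/M^2\le1/10$. Hence $90\%$ of $T$ have a common first block. In the same way, since $2rR^2/\lambda^2\le1/10$, $90\%$ of $T$ have a common third block. There are three possibilities for the common first block.
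\begin{itemize}
\item It is $M(e_j+e_{j'})$. Then $T$ is a single edge point.
\item It is $Me_j$. Then $|T|\le2\lambda^2N$. The bound on the variance along $e_j$ shows that $T$ contains at most $2R^2|T|/M^2\le4R^2$ points of edges not incident to $j$. We put $j$ into a set $\Lambda$.
\item It is $0$. Then $80\%$ of $T$ are copies of one anchor $i$. The bound on the variance along $f_i$ shows that $T$ contains at most $2R^2|T|/N$ edge points. Such sets have total size at most $2NH$, so together they contain at most $4R^2H$ edge points.
\end{itemize}
So $\Lambda$ leaves at most $k(4R^2+1)+4R^2H\le\lambda^6m$ edges uncovered.

On the other hand, $|\Lambda|\le k\le q(k_0+\xi|E_0|/2)$. Choose one copy of each vertex of $G_0$ at random, and let $J$ consist of the vertices whose chosen copy lies in $\Lambda$. By $(*)$, $\Lambda$ leaves at least $\xi|E|/2=\frac34\xi qm\ge\frac32\lambda^6m$ edges uncovered. This contradiction shows that $k(R)>k$. Finally, $R\ge2n^{1/20}$ for large $\lambda$.
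\end{proof}

\section*{Appendix}

\subsection*{Missing proofs from Section~\ref{sec:prel}}

\begin{proof}[Proof of Claim~\ref{cl:basic}]
Let $\Delta=\mu(A)-\mu(B)$. For (a), use
\[
M_{\mu(A)}(A)+|A|\Delta\Delta^T=M_{\mu(B)}(A)\preceq M_{\mu(B)}(B).
\]
For (b), let $\sigma=\max(\sigma(A),\sigma(B))$. Applying (a) to $A\cap B$ inside each of the two sets gives $|\Delta|^2\le4(|A|+|B|)\sigma^2/|B|$. Hence
\[
\|M_{\mu(A)}(A\cup B)\|\le(|A|+|B|)\sigma^2+|B||\Delta|^2\le10|A\cup B|\sigma^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Assume $B=1$, and write $z_i=x_i-\nu$. Take all $i$ with $s_i\ge1/2$. They contribute a matrix of norm at most $2$. Let $J=\{i:0<s_i<1/2\}$, $m=\sum_Js_i$ and $M=\sum_Js_iz_iz_i^T$. Then $M\preceq I$ and $\tr M\le m$. It suffices to choose $\lceil m\rceil$ indices from $J$ that contribute norm at most $16$. This is trivial if $m\le1$ or $M=0$, so assume otherwise.

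We maintain the sum $A$ of $z_iz_i^T$ over the chosen indices, and a number $b$, such that
\[
A\prec bI\qquad\text{and}\qquad\Phi(A,b):=\tr\big(M(bI-A)^{-1}\big)\le m/8.
\]
Start with $A=0$ and $b=8$. In each step let $b'=b+4/m$, $Q=(b'I-A)^{-1}$ and $\Delta=\Phi(A,b)-\Phi(A,b')$. Then $\Delta\ge(4/m)\tr(MQ^2)>0$. Put
\[
g_i=z_i^TQMQz_i/\Delta+z_i^TQz_i.
\]
Since $\tr(MQMQ)\le\tr(MQ^2)$, we have $\sum_Js_ig_i\le m/4+m/8$. While fewer than $m$ indices have been chosen, the unchosen ones have total weight more than $m/2$. So one of them has $g_i<1$, and we choose it. Then $z_i^TQz_i<1$, so $A+z_iz_i^T\prec b'I$. By the Sherman--Morrison formula,
\[
\Phi(A+z_iz_i^T,b')=\Phi(A,b')+\frac{z_i^TQMQz_i}{1-z_i^TQz_i}\le\Phi(A,b).
\]
After $\lceil m\rceil\le2m$ steps we have $b\le16$.
\end{proof}

\subsection*{Missing proofs from Section~\ref{sec:exact}}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
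For (a) and (b), let $T\supseteq C_\ell$ have $|T|\ge(1+\delta)|C_\ell|$, and suppose $\sigma(T)\le\Gamma\sigma_\ell$.

(a) At least $\delta|T|/2$ points of $T$ lie outside $C_\ell$. So some $j\ne\ell$ has $|T\cap C_j|\ge\delta|T||C_j|/2n$. Thus $T\cap C_j$ is at least a $\delta w_0/2$ fraction of both $T$ and $C_j$. By Claim~\ref{cl:basic}(a),
\[
|\mu(T)-\mu_j|\le(\Gamma\sigma_\ell+\sigma_j)\sqrt{2/(\delta w_0)},\qquad|\mu(T)-\mu_\ell|\le\Gamma\sigma_\ell/\sqrt{w_0}.
\]
Adding these contradicts the separation.

(b) No cluster holds more than a $1/(1+\delta)$ fraction of $T$. So two random points of $T$ lie in different clusters with probability at least $\delta/2$. The variance of $T$ along the line is then at least $\delta g^2/4>\Gamma^2\sigma_\ell^2$, a contradiction.

(c) Let $T$ be $(\Gamma/K_\delta,3\delta)$-isolated with $|T|\ge h$. Put $\nu=\mu(T)$ and $t_j=|T\cap C_j|$. Call $j$ \emph{large} if $t_j\ge h/(1000k)$. The other clusters contribute at most $|T|/1000$ points to $T$. For each large $j$, extend $T\cap C_j$ to a set $S_j\subseteq C_j$ of size $\min(2t_j,|C_j|)$. For every unit vector $v$,
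\begin{align*}
v^TM_\nu(S_j)v&\le4b^2t_j+4t_j\big(v\cdot(\mu_j-\nu)\big)^2,\\
t_j\big(v\cdot(\mu_j-\nu)\big)^2&\le2b^2t_j+2v^TM_\nu(T\cap C_j)v .
\end{align*}
Summing over the large $j$, the set $T'=T\cup\bigcup_jS_j$ has
\[
\sigma(T')^2\le9\sigma(T)^2+12b^2\le(3+4b/a)^2\sigma(T)^2.
\]
By isolation, $\sum_{j\text{ large}}\min(t_j,|C_j|-t_j)=|T'|-|T|<3\delta|T|$. Let $U$ be the union of the large clusters with $t_j\ge|C_j|/2$. Then $|T\triangle U|\le(3\delta+1/1000)|T|\le|T|/100$.
\end{proof}

\end{document}
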